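# A short proof that Bott–Taubes integrals restrict to Chen integrals on braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komendarczyk, Koytcheff and Volić proved that in dimension at least four, Bott–Taubes integrals of forest cocycles restrict on pure braids to Chen integrals, and give all the cohomology of the space of braids. We reprove this by exhibiting two dual bases. On explicit products of spheres, both integrals equal the coefficient of one chord diagram. Explicit sums over planar binary trees give the dual cocycles. The proof uses no limits and no finite type theory.

## 1. Introduction

Fix $n\ge3$ and $m\ge1$. Cohomology has real coefficients. Let $C=\operatorname{Conf}(m,\mathbb R^n)$, let $\mathcal L$ be the space of $m$-component long links in $\mathbb R^{n+1}$, and let $\iota:\Omega C\to\mathcal L$ be the inclusion of braids. Let $B=\mathrm B(\mathcal D(m))$ be the bar construction on Kontsevich's graph algebra, and let $Z^k=H^{0,k}(\mathcal{LD}_{\mathrm f}(m))$ be the space of trivalent forest cocycles of order $k$.

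Write $\mathrm{BT}$ for the Bott–Taubes integral, $\Phi$ for the formality integral followed by Chen's integral, and $\varphi$ for the collapse map of [KKV]. Section 2 recalls all the definitions. The main theorem of [KKV] is the following.

**Theorem 1.** *The square*

$$
\begin{array}{ccc}
Z=\bigoplus_k Z^k & \xrightarrow{\ \mathrm{BT}\ } & H^*(\mathcal L)\\
{\scriptstyle\varphi}\big\downarrow & & \big\downarrow{\scriptstyle\iota^*}\\
H^*(B) & \xrightarrow{\ \ \Phi\ \ } & H^*(\Omega C)
\end{array}
$$

*commutes, $\varphi$ is surjective, and $\Phi$ is an isomorphism. The map $\Phi$ identifies $H^{0,k}(B)$, the part of defect $0$ and order $k$, with $H^{k(n-2)}(\Omega C)$. All four maps are induced by CDGA maps, where $Z$ has zero differential. In particular $\iota^*$ is surjective.*

### Previous work

The proof in [KKV] has two hard steps.

- For commutativity, it concentrates the volume form of $S^n$ near an equator and passes to a limit. This requires independence of the volume form, an extra analysis of boundary faces in $\mathbb R^4$, and a deformation of the links at infinity.
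- For surjectivity, it uses Priddy's theorem on Koszul algebras and then passes to links in $\mathbb R^3$. There it uses the Kontsevich integral, Artin's theorem on braids, and the theorems of Habegger and Masbaum [HM] on concordance invariants.

I know of no other proof of Theorem 1. The sequel [KKV2] studies the bottom arrow further. Gauniyal and Turchin [GT, Appendix A] prove a splitting result for graphing maps, which concerns the right arrow.

### What is new

We replace both steps by the following explicit statement. A *word* is a sequence $w=(i_1j_1)\cdots(i_kj_k)$ with $1\le i_r<j_r\le m$. It is *sorted* if $j_1\le\dots\le j_k$. Let $D_w$ be the horizontal chord diagram whose $r$-th chord joins strands $i_r$ and $j_r$, and let $\gamma(D_w)$ be its coefficient in $\gamma$.

**Theorem 2.** *For words $w$ of length $k$ there are explicit cycles $c_w:(S^{n-2}\times S^0)^k\to\Omega C$ with these properties.*

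1. *The $c_w$ with $w$ sorted form a basis of $H_*(\Omega C;\mathbb Z)$.*
2. *Every combination $\gamma$ of trivalent forests of order $k$, closed or not, satisfies*
$$\int_{c_w}\iota^*\mathrm{BT}(\gamma)=\gamma(D_w)=\int_{c_w}\Phi\varphi(\gamma).$$
3. *For sorted $w$ there are explicit $\mu_w\in Z^k$, with integer coefficients, such that $\mu_w(D_{w'})=\delta_{ww'}$ for all sorted $w'$.*

Part 1 is classical; see Cohen and Gitler [CG]. Evaluation on products of spheres comes from Cattaneo, Cotta-Ramusino and Longoni [CCL]. It is usually done by shrinking the spheres to points, as in [S]. Our factors $S^0$, modelled on the alternating sums of Vassiliev theory, make that limit unnecessary.

The cocycles $\mu_w$ are modelled on Milnor invariants. Compare the planar tree formulas of Kravchenko and Polyak [KP], the trees of [KV], and Milnor's treatment of repeated indices by parallel strands [M].

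Section 4 proves that $\varphi$ preserves cocycles. It keeps the telescoping idea of [KKV] and supplies the signs. No result of [KKV] is assumed anywhere, and both parities of $n$ are treated together.

### Background results

Besides the Fadell–Neuwirth fibration and the Bott–Samelson theorem, we use only the earlier results that provide the horizontal arrows. The proof in [KKV] also relies on them. Here $A^*$ denotes differential forms.

**(A)** The integrals defining $\mathrm{BT}:\mathcal{LD}(m)\to A^*(\mathcal L)$ converge absolutely, and $\mathrm{BT}$ is a CDGA map ([KMV, §4], after [BT, CCL]).

**(B)** The formality integral $\mathcal D(m)\to A^*(C)$ is a quasi-isomorphism of CDGAs [K, LV].

**(C)** For a simply connected manifold $M$ with finite-dimensional cohomology, iterated integration is a CDGA map $\mathrm B(A^*(M))\to A^*(\Omega M)$ inducing an isomorphism onto $H^*(\Omega M)$ [Ch].

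The bar construction preserves quasi-isomorphisms, as one sees by filtering by length. So (B) and (C) show that $\Phi$ induces an isomorphism.

## 2. Definitions and signs

Loops are smooth, based at $(q_1,\dots,q_m)$, and constant near their ends. The map $\iota$ sends a loop to the strands $t\mapsto(x_i(t),t)\in\mathbb R^n\times\mathbb R$, continued by fixed tails.

### Diagrams

A *link diagram* is a graph with *free vertices* of valence at least $3$ and *legs* (segment vertices) of valence at least $1$. Each leg lies on one of $m$ strands, and the legs on a strand are ordered. Consecutive legs bound an *arc*. Arcs are not edges, and are ignored when we speak of components and cycles. Every component contains a leg, and loops may occur only at legs.

Oriented link diagrams span $\mathcal{LD}(m)$, where diagrams with multiple edges are zero. The product shuffles the legs on each strand. The *order* is the number of edges minus the number of free vertices. A diagram is *trivalent*, or of defect $0$, if its free vertices have valence $3$ and its legs have valence $1$. A trivalent diagram of order $k$ has $2k$ vertices and degree $k(n-2)$.

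A component is *isolated* if its legs are consecutive on a single strand. The space $Z^k$ consists of the cocycles that are combinations of trivalent forests of order $k$ without isolated components. Clearly $Z$ is a subalgebra.

The algebra $\mathcal D(m)$ is spanned by oriented graphs with $m$ external vertices and with free vertices of valence at least $3$, each connected to an external vertex. A graph is zero unless it is *simple*, meaning that it has no loops or multiple edges. The product glues graphs along the external vertices.

The complex $B$ is spanned by the symbols $[G_1|\cdots|G_p]$, where each $G_r$ has an edge. It carries the shuffle product. An entry with $E$ edges and $V$ free vertices has order $E-V$ and defect $E-2V-1$, and both quantities add over entries.

### Signs

The signs in the graph differentials and integrals are left implicit in [KKV]. We fix them by the Koszul rule. An *orientation* is a monomial containing each of the following graded-commutative symbols once.

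| | link diagram | element of $B$ |
|---|---|---|
| edge from $u$ to $v$ | $e_{uv}=(-1)^{n+1}e_{vu}$, degree $n$ | $\bar e_{uv}=(-1)^n\bar e_{vu}$, degree $n-1$ |
| free vertex | $v$, degree $-n-1$ | $\bar v$, degree $-n$ |
| symbols of degree $-1$ | one for each leg | one *time* $s_r$ for each entry |

We put $[G_1|\cdots|G_p]=G_1s_1\cdots G_ps_p$. The differential of a link diagram is the sum of the contractions of its arcs and of its edges with a free endpoint:

$$e_{uv}\,v\,o\mapsto o|_{v=u}\quad(v\text{ free}),\qquad b\,o\mapsto o|_{b=a}\quad(\text{leg }b\text{ immediately after }a).\tag{1}$$

Here $o$ is the rest of the monomial. The same rules, with times in place of legs, give the bar differential on $B$.

To define $\mathrm{BT}$ and $\Phi$, read each edge as the pullback of the round unit volume form by the direction from $u$ to $v$. Read each vertex symbol or time as integration over its position, acting from the right, with the fibre oriented after the base. Legs and times are kept in their given order. The signs in (1) are then those of Stokes' theorem: as currents, $de_{uv}$ is the delta form of $x_v-x_u$, and $d\mathbf 1_{t_a<t_b}$ is that of $t_b-t_a$.

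We orient $D_w$ by $\prod_r e_{a_rb_r}b_ra_r$, with $a_r$ on strand $j_r$ and $b_r$ on strand $i_r$. The chord $\bar e_{ji}\in\mathcal D(m)$ is written $\Gamma_{ji}$.

### The map $\varphi$

Let $T$ be a link diagram that is a tree with univalent legs, $k_i$ of them on strand $i$. Put $\kappa(T)=k_1!\cdots k_m!$. Its *collapse* $\bar T\in\mathcal D(m)$ identifies all legs on strand $i$ with external vertex $i$.

As in the appendix of [KKV], orientations are transferred by rooting the tree. Choose a root $u$. For every other vertex $v$, with parent $p$, define the *block* $\langle v\rangle=e_{pv}v$. Put $\langle u\rangle=u$. Then substitute

$$e_{pv}v\mapsto\bar e_{pv}\bar v,\qquad u\mapsto s\bar u,$$

where the bar of a leg is $1$. Each block keeps its degree, so the order of the blocks is irrelevant. So is the root: moving it to a neighbour $v$ gives

$$e_{uv}v\,u=\epsilon\,e_{vu}u\,v,\qquad \bar e_{uv}\bar v\,s\bar u=\epsilon\,\bar e_{vu}\bar u\,s\bar v,$$

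with the same sign $\epsilon=(-1)^{n+1+|u||v|}$.

A forest $F$ is the *stack* $T_1\cdots T_p$ of its components if, on each strand, the legs of $T_r$ precede those of $T_{r'}$ whenever $r<r'$. The map of [KKV] is

$$\varphi(F)=\sum_{F=T_1\cdots T_p}\frac{[\bar T_1|\cdots|\bar T_p]}{\kappa(T_1)\cdots\kappa(T_p)}.\tag{2}$$

The sum, possibly empty, runs over the orderings of the components that exhibit $F$ as a stack.

## 3. The cycles and the two integrals

Fix $i<j$. Choose a smoothly embedded closed $n$-ball $K_{ij}\subset\mathbb R^n$ that has $q_i$ in its interior, has $q_j$ on its boundary, and contains no other $q_l$. Choose also:

- a smooth family of loops $\sigma_u$, $u\in S^{n-2}$, based at $q_j$ and constant outside $[\frac13,\frac23]$, which sweeps out $\partial K_{ij}$ with degree $\pm1$;
- a loop $\tau_-$ at $q_i$ which avoids the other $q_l$ and stays outside $K_{ij}$ during $[\frac13,\frac23]$.

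Let $\tau_+$ be the constant loop at $q_i$. Put $P=S^{n-2}\times S^0$, where $S^0$ is oriented as $\{+\}-\{-\}$. Define $c_{ij}:P\to\Omega C$ by letting point $j$ follow $\sigma_u$ and point $i$ follow $\tau_\varepsilon$, while the other points stay fixed.

On the component $\varepsilon=-$, the loops $\sigma_u$ can be shrunk inside $K_{ij}$, so that component is null-homologous. Thus $c_{ij}$ is homologous to the family in which point $j$ alone sweeps out $\partial K_{ij}$. We can therefore orient $S^{n-2}$ so that, for $i'<j'$,

$$\int_{c_{ij}}\Phi[\Gamma_{j'i'}]=\delta_{ii'}\delta_{jj'}.\tag{3}$$

For a word $w$ of length $k$, choose disjoint closed intervals $J_1<\dots<J_k$ in $(0,1)$. Define $c_w:P^k\to\Omega C$ by running $c_{i_rj_r}$, with parameter $(u_r,\varepsilon_r)$, during $J_r$.

**Proof of Theorem 2(1).** The abstract wedge $W_j=\bigvee_{i<j}\partial K_{ij}$ maps to $C$ by moving point $j$ alone. The fibration $C\to\operatorname{Conf}(m-1,\mathbb R^n)$ of [FN] has fibre $\mathbb R^n\setminus\{q_1,\dots,q_{m-1}\}$, and $W_m$ maps to this fibre by a homotopy equivalence. By induction on $m$ and the long exact sequence, $\bigoplus_j\pi_*W_j\to\pi_*C$ is an isomorphism. Hence concatenation
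$$\Omega W_2\times\dots\times\Omega W_m\to\Omega C$$
is a weak equivalence. By Bott–Samelson [BS], $H_*(\Omega W_j;\mathbb Z)$ is the free associative algebra on the classes of the families $\sigma$, one for each $i<j$. Apply the Künneth theorem. ∎

**Proof of Theorem 2(2).** We may take $\gamma$ to be a single forest $F$.

*The Chen integral.* Suppose $F$ has $p$ components. Then $p\le k$, with equality only if all components are chords. Each term of $\Phi\varphi(F)$ gives the integral of a top-degree form over $P^k\times\{t_1<\dots<t_p\}$. Where some $J_r$ contains none of the times, this form does not involve $u_r$, so it vanishes.

Only the case $p=k$, with $t_r\in J_r$ for all $r$, remains. By Fubini's theorem and (3), the result is the coefficient of $[\Gamma_{j_1i_1}|\cdots|\Gamma_{j_ki_k}]$ in $\varphi(F)$. By (2), this is $F(D_w)$.

*The Bott–Taubes integral.* Only $2k$ pieces of the link move. The piece of strand $j_r$ over $J_r$ depends only on $u_r$, and the piece of strand $i_r$ over $J_r$ depends only on $\varepsilon_r$.

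Partition the domain of integration according to which pieces contain legs. If a piece contains no leg, the integrand does not involve the parameter of that piece. If the parameter is $u_r$, the top-degree integrand is zero. If it is $\varepsilon_r$, the two points of $S^0$ cancel. So all $2k$ pieces must contain legs. As $F$ has only $2k$ vertices, it contributes only if it is a chord diagram with one leg on each piece.

The two pieces over $J_r$ sweep out an $(n-1)$-cycle $\Sigma_r$ and a $1$-cycle $\Lambda_r$. These $2k$ cycles in $\mathbb R^{n+1}$ are pairwise disjoint. By Fubini's theorem, the integral is, up to sign, a product of Gauss integrals, one for each chord.

A chord joining two of the $\Lambda$'s gives zero, because $n>2$. If there is no such chord, every chord joins some $\Sigma_r$ to some $\Lambda_{r'}$ and gives their linking number. This vanishes for $r\ne r'$, since a horizontal hyperplane separates the two cycles. So the integral vanishes unless $F=\pm D_w$.

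For $F=D_w$, our orientation makes the integral exactly the product of $k$ degrees. With $(i,j)=(i_r,j_r)$, the $r$-th is the degree of

$$(z,t,t')\longmapsto\text{direction of }\big(x_i(t')-x_j(t),\ t'-t\big),\qquad z\in P,\quad t,t'\in J_r.$$

Let $\xi\in S^{n-1}$ be a regular value of the map sending $(z,t)$ to the direction of $x_i(t)-x_j(t)$. That map has degree $1$ by (3). The preimages of $(\xi,0)$ are the points $(z,t,t)$ for which $(z,t)$ is a preimage of $\xi$. Their signs agree, because in the coordinates $(z,t,t'-t)$ the Jacobian is block triangular with positive last entry. So every factor is $1$. ∎

## 4. The collapse preserves products and cocycles

**Proposition 3.** *The map $\varphi:Z\to B$ is multiplicative, and $d\varphi(\gamma)=0$ for $\gamma\in Z$.*

**Proof.** A shuffle of forests $F$ and $F'$, together with a stack ordering, is the same thing as a shuffle of a stack ordering of $F$ with one of $F'$. So (2) is multiplicative.

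For $x$ in either complex and an oriented diagram $G$, let $x(G)$ be $|\operatorname{Aut}G|$ times the coefficient of $G$ in $x$. Forest link diagrams have no nontrivial automorphisms, so this agrees with the notation $\gamma(D_w)$. For simple $H$, the orbit–stabilizer formula gives

$$(dx)(H)=\sum_G x(G).\tag{4}$$

The sum runs over the *expansions* of $H$: the ways of undoing one contraction, with the half-edges of $H$ regarded as labelled. Each $G$ is oriented so that it contracts to $+H$.

Let $F$ be a trivalent forest in which leg $b$ immediately follows leg $a$. Suppose these legs are not joined by an edge and have no common neighbour. Contracting their arc gives a simple diagram with three expansions. So $d\gamma=0$ gives the STU relation

$$\gamma(F)-\gamma(F')+\gamma(S)=0.\tag{5}$$

Here $F'$ has the positions of $a$ and $b$ exchanged, and has the same monomial as $F$. In $S$, their two edges meet at a new free vertex $v$ attached to the single leg $a$, and the symbol $b$ is replaced by $e_{av}v$.

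Call a simple graph in $\mathcal D(m)$ a *collapsed tree* if it is the collapse of a trivalent tree. By (2), $(\varphi\gamma)(G)=0$ unless all entries of $G=[G_1|\cdots|G_p]$ are collapsed trees. If they are, call a stack that collapses to $G$, with matching orientation, a *lift* of $G$. We claim that

$$(\varphi\gamma)(G)=\gamma(F)\quad\text{for every lift }F\text{ of }G.\tag{6}$$

Two lifts differ by exchanges of consecutive legs of one tree. Relation (5) applies to each exchange, because $G$ is simple. Its term $S$ contains a cycle, so $\gamma(S)=0$. Thus all lifts have the same coefficient. The group $\operatorname{Aut}G_r$ acts freely on the $\kappa(T_r)$ orderings of the legs, so $G_r$ has $\kappa(T_r)/|\operatorname{Aut}G_r|$ lifts up to isomorphism. With (2), this proves (6).

We now compute $(d\varphi\gamma)(H)$ by (4). Only expansions whose entries are all collapsed trees contribute. If one exists, then all entries of $H$ but one are collapsed trees, and there are two cases for the remaining entry.

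*Case 1: it is the collapse of a tree with one four-valent free vertex.* The contributing expansions are the three splittings of that vertex. They lift to the three expansions of a lift $\tilde H$ of $H$. The orientations match, since in both complexes a splitting prefixes the block of the new vertex. By (6), the sum is $(d\gamma)(\tilde H)=0$.

*Case 2: it is a product $XY$ of two collapsed trees.* The contributing expansions are:

- $G=[\cdots|X|Y|\cdots]$;
- $G'=[\cdots|Y|X|\cdots]$, to which we give the same monomial as $G$, with $X$ and $Y$ keeping their time symbols;
- one diagram $G_{hh'}$ for each pair of half-edges $h$ of $X$ and $h'$ of $Y$ at the same external vertex $i$. Here $h$ and $h'$ meet at a new free vertex $v$ attached to $i$, and the time of $Y$ is replaced by $\bar e_{iv}\bar v$.

By (1) and (4),

$$\pm(d\varphi\gamma)(H)=(\varphi\gamma)(G)-(\varphi\gamma)(G')+\sum_{h,h'}(\varphi\gamma)(G_{hh'}).\tag{7}$$

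Take a lift of $G$ and move the legs of $Y$ past those of $X$, one exchange at a time. This ends in a lift of $G'$, and each pair $(h,h')$ is exchanged once. The term $S$ of that exchange is a lift of $G_{hh'}$. To see that the orientations match, root $X$ and $Y$ at the two exchanged legs. Now add the relations (5) for all the exchanges. The sum telescopes, and by (6) it says that the right side of (7) is zero. ∎

## 5. The dual cocycles

### Construction

First let $w=(i_1j)\cdots(i_kj)$ have constant second index, and put $i_{k+1}=j$.

A *marked tree* is a planar rooted binary tree, with the root on top and leaves $1,\dots,k+1$ from left to right, together with pairwise disjoint descending paths $\pi_1,\dots,\pi_{k+1}$ such that:

- $\pi_r$ ends at leaf $r$;
- $\pi_{k+1}$ starts at the root;
- for $r\le k$, the path $\pi_r$ starts at the midpoint $\ell_r$ of a branch.

The tree has $k$ branching points, including the root, which we call *nodes*. Let $g_r$ be the node at which the routes to leaves $r$ and $r+1$ part.

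Read a marked tree as a link diagram on $k+1$ strands. The paths, directed downwards, are the strands. The points $\ell_r$ and the nodes on paths are the legs, and the other nodes are free. The segments not on paths are the edges. This is a trivalent forest of order $k$. Root each component at its top vertex, which is a node on a path, and orient the forest by

$$\langle\ell_1\rangle\langle g_1\rangle\langle\ell_2\rangle\langle g_2\rangle\cdots\langle\ell_k\rangle\langle g_k\rangle.\tag{8}$$

Every $\langle\ell_r\rangle$ has degree $n-1$. Every $\langle g_r\rangle$ has degree $-1$, whether $g_r$ is free or a leg.

An *arrangement* places the legs of each $\pi_r$ on strand $i_r$, preserving the order along each path. Define

$$\mu_w=\text{the sum of all arrangements of all marked trees, each with coefficient }+1.$$

For example, $\mu_{(13)(23)}$ consists of three chord diagrams and a tripod. It is the triple linking cocycle.

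A general sorted word is $w=w_2\cdots w_m$, where $w_j$ has second index $j$. Put $\mu_w=\mu_{w_2}\cdots\mu_{w_m}$, with $\mu_\emptyset=1$.

### Proof of Theorem 2(3)

Steps 1 and 2 show that $\mu_w\in Z$. Since $Z$ is an algebra, in those steps we may assume that $w$ has constant second index $j$.

**Step 1: diagrams with isolated components cancel.** It suffices to show that the sum over all pairs (term, isolated component $c$ of that term) is zero. Indeed, this sum multiplies the coefficient of each diagram by its number of isolated components.

Let $c$ have root $g$ and $q$ other legs. These $q+1$ legs lie on distinct paths, all placed on one strand. None of these paths is $\pi_{k+1}$, which is alone on strand $j$. Below the legs hang marked subtrees $Y_0,\dots,Y_q$, from left to right. The path through $g$ enters $Y_0$ or $Y_q$.

Fix the sequence $Y_0,\dots,Y_q$ and the part of the marked tree not below $g$. Fix also the arrangement, with the legs of $c$ treated as one unit. Three choices remain, and they are independent: the side on which the path leaves $g$, the planar shape of $c$, and the order of its legs.

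The $q$ nodes of $c$ and the starting points of the $q+1$ paths occupy fixed, alternating positions in (8). All other blocks are unaffected by the choices. So these terms add up to

$$(x\,g\,t_q+t_q\,g\,x)\,o,\quad\text{summed over all orders of the legs of }c.\tag{9}$$

Here $o$ is a fixed signed monomial, and $x$ is the block of the starting point of the path through $g$. The factor $t_q$ is the sum over planar binary shapes with $q$ leaves:

$$t_1=\langle\ell\rangle,\qquad t_q=\sum_{a+b=q}t_a\,\langle v\rangle\,t_b .$$

Since all orders of the legs are summed, we may compute with these shapes up to non-planar isomorphism.

The degree of $t_a$ is $an+1$ modulo $2$. The Koszul rule therefore gives

$$t_b\langle v\rangle t_a=-(-1)^{abn}\,t_a\langle v\rangle t_b,\qquad x\,g\,t_q=-(-1)^{qn}\,t_q\,g\,x .$$

The first identity shows that $t_q=0$ for $q\ge3$. Indeed, by induction only terms with $a,b\le2$ survive, and then $ab$ is even, so they cancel. The second identity shows that (9) vanishes when $qn$ is even.

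In the remaining case, $q=1$ and $n$ is odd. Then $c$ is a chord, and its two leg orders cancel because $e_{g\ell}\,\ell\,g=(-1)^ne_{\ell g}\,g\,\ell$.

**Step 2: $d\mu_w=0$.** A contraction creates a loop only from an isolated chord, so by Step 1 we may ignore such contractions. The contraction of an arc between legs of different paths cancels against the arrangement in which those legs are exchanged. The other contractions give exactly the arrangements of the contracted diagrams on $k+1$ strands. It therefore suffices to show that the sum of all marked trees, on $k+1$ strands, is closed.

Consider a segment from a vertex $u$ down to the next vertex $v$. If $v$ is a node, then by (1) its contraction is

$$\langle v\rangle\,o\mapsto o.\tag{10}$$

Now let $v=\ell$ be a starting point. If $u$ is a leg, the segment is a chord and is not contracted. If $u$ is free with parent $p$, then $e_{pu}u\,e_{u\ell}\ell=-e_{\ell u}u\,e_{pu}\ell$, so the contraction is

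$$\langle u\rangle\langle\ell\rangle\,o\mapsto-\langle\ell\rangle\,o.\tag{11}$$

These contractions cancel in pairs, by two moves.

*Sliding.* Suppose $\ell$ lies just below a free node $u$. Extend its path upwards through $u$, so that $\ell$ lies just above $u$. This is a bijection between segments from a free node down to a starting point and segments from a starting point down to a node. Corresponding contractions give the same diagram. Their signs are opposite, by (10) and (11).

*Rotation.* Suppose the segment joins two nodes, so that no path starts on it. At most one path meets these nodes, and it runs through the upper node into one of the three subtrees $U,V,W$ below them. The rotation $((UV)W)\leftrightarrow(U(VW))$ therefore carries markings to markings, and the two contractions give the same diagram.

Let $g$ be the node separating $U$ from $V$, and $g'$ the node separating $V$ from $W$. Both monomials have the form $\alpha\langle g\rangle\beta\langle g'\rangle\omega$. The lower node is $g$ in one tree and $g'$ in the other. Let $y$ be the block of the merged vertex, which has odd degree. By (10), the two contractions are

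$$(-1)^{|\alpha|}\alpha\beta y\omega\qquad\text{and}\qquad(-1)^{|\alpha|+1+|\beta|}\alpha y\beta\omega .$$

Their sum is zero.

**Step 3: the coefficients.** Define the *height* of a chord to be the larger of its two strand indices. If $w'$ is sorted, heights never decrease along a strand of $D_{w'}$.

Consider a chord diagram arising from a marked tree for $w_j$. All its nodes lie on paths. Suppose some node is not on $\pi_{k+1}$, and take one nearest the root. It lies on some $\pi_r$, just after $\ell_r$. The chord at $\ell_r$ has height $j$, while the chord at this node has smaller height. So heights decrease along strand $i_r$, and they still do after shuffling with other diagrams. This term cannot contribute to $\mu_w(D_{w'})$.

Hence in each factor $\mu_{w_j}$ all nodes must lie on $\pi_{k+1}$. The tree is then the comb $(1(2(\cdots(k\ \,k{+}1)\cdots)))$. Its chords leave strand $j$ in the order $g_1,\dots,g_k$ and end on strands $i_1,\dots,i_k$. Reading the chords of height $j$ along strand $j$ forces $w'_j=w_j$ for every $j$.

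When $w'=w$, exactly one choice of arrangements and shuffles gives $D_w$. By (8), it has the orientation of $D_w$. ∎

## 6. Proof of Theorem 1

By (A), (B), (C) and Proposition 3, the maps $\mathrm{BT}$, $\Phi$ and $\varphi$ are induced by CDGA maps, and $\Phi$ is an isomorphism. The map $\iota^*$ is induced by pullback of forms.

Let $\gamma\in Z^k$. By Theorem 2(2), the classes $\iota^*\mathrm{BT}(\gamma)$ and $\Phi\varphi(\gamma)$ agree on every $c_w$ with $w$ of length $k$. By Theorem 2(1), these cycles span $H_{k(n-2)}(\Omega C)$. So the square commutes.

By Theorem 2(2) and (3), the classes $\Phi\varphi(\mu_w)$, for sorted $w$, form the basis dual to the $c_w$. Since $\Phi$ is an isomorphism, the classes $\varphi(\mu_w)$ form a basis of $H^*(B)$. So $\varphi$ is surjective.

Finally, if $w$ has length $k$, then $\varphi(\mu_w)$ has defect $0$ and order $k$. Hence $\Phi$ maps $H^{0,k}(B)$ isomorphically onto $H^{k(n-2)}(\Omega C)$. ∎
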